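\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Collective Chaos of Identical Phase Oscillators]{Collective Chaos and a Universal Chaos Function for Globally Coupled Identical Phase Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large population of identical phase oscillators is described by a transport equation for the density of its phases. It has been an open question whether this density can evolve chaotically for all time without collapsing into clusters. We prove that it can. For every~$r$ we construct a coupling function of class~$C^r$ for which an open set of densities stays uniformly regular and positive and converges to an attracting set of positive topological entropy. Each of these solutions has a positive Lyapunov exponent. No noise is needed, and if noise is present then finitely many harmonics suffice. We also construct one trigonometric polynomial that gives a Lorenz attractor in the network of~$N$ oscillators for every $N\geq4$. These results answer questions of Bick, Timme, Paulikat, Rathlev and Ashwin, and of Clusella and Politi.
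\end{abstract}

\maketitle

\section{Introduction}

Weakly interacting rhythmic units can be described by their phases alone. If the units are identical and globally coupled then, in a frame rotating with their common frequency, the phases $\varphi_k\in\Tor=\R/2\pi\Z$ obey
\begin{equation}\label{eq:N}
\dot\varphi_k=\frac1N\sum_{j=1}^N g(\varphi_k-\varphi_j),\qquad k=1,\dotsc,N,
\end{equation}
for a periodic coupling function~$g$~\cite{AS,Daido}. In the continuum limit $N\to\infty$ the density of phases solves
\begin{equation}\label{eq:MF}
\partial_t\rho+\partial_x\big(\rho\,(g*\rho)\big)=D\,\partial_x^2\rho
\end{equation}
with $D=0$. Independent white noise acting on each oscillator gives $D>0$. The Fourier coefficients of~$\rho$ are the order parameters of the population.

A coupling function with a single harmonic cannot produce chaos in~\eqref{eq:N}~\cite{WS}, and no coupling function can if $N\leq3$. With more harmonics, Bick, Timme, Paulikat, Rathlev and Ashwin~\cite{B11} found chaotic attractors numerically for $N=4,5,7$. For large~$N$ they found chaotic cluster states, but left their transversal stability open. They asked whether attracting chaos exists for $N=6$ and $N\geq8$, whether one ``universal chaos function'' gives a chaotic attractor for all large~$N$, and whether chaos is possible in the continuum limit. For $N=4$, Karatetskaia, Kazakov, Safonov and Turaev~\cite{KKST} have since proved that Lorenz-like attractors occur.

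The question about the continuum limit is the deepest of the three. As Clusella and Politi~\cite{CP} point out, the chaotic motion of a few clusters is only that of a small network, and the real question is whether a population can be chaotic while it remains spread out. Their simulations show a long chaotic transient, which can end in a collapse towards clusters. Sustained collective chaos has been observed numerically with time-dependent coupling~\cite{SB}, with several populations~\cite{BPM}, and in recent work on reductions for multiharmonic coupling~\cite{Tok}. We know of no proof of chaos among the densities of~\eqref{eq:MF}, either for $D=0$ or for $D>0$.

Here we give such a proof. For coupling functions of any prescribed finite smoothness, and for all small $D\geq0$, we obtain an attracting set of positive densities that has positive entropy and an open basin in which every solution is exponentially unstable (Theorem~\ref{thm:main}). We also show that a trigonometric polynomial can be a universal chaos function, for the optimal range $N\geq4$ (Theorem~\ref{thm:N}).

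Our starting point is the construction of chaotic weak chimeras by Bick and Ashwin~\cite{BA}. They note that a chaotic invariant set depends on only part of the coupling function, so that~$g$ can be changed near zero to obtain transversal stability without affecting the chaos \cite[Lemma~3, Corollary~1]{BA}. They control the remaining interaction by treating it as a bounded nonautonomous perturbation. For finite~$N$ we use this idea directly; related ways of designing~$g$ appear in~\cite{OMA,ABP}. A positive density feels every phase difference, so for~\eqref{eq:MF} we separate the two roles of~$g$ in Fourier space. Finitely many harmonics generate the chaos, and a mild singularity of~$g$ at zero damps all the others. When $D=0$ the damping rate of the $k$th mode tends to zero as $k\to\infty$, as it must for any $g\in C^1$. There is thus no spectral gap, and the main difficulty is to show that chaotic forcing which lasts forever does not accumulate at small scales.

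We proceed as follows. Section~\ref{sec:ODE} introduces a persistent form of instability and finds it in a system of finitely many Fourier modes. Section~\ref{sec:forced} proves bounds, uniform in time, for a population under small nonautonomous forcing. Section~\ref{sec:main} combines the two to obtain collective chaos. Section~\ref{sec:N} constructs the universal chaos function, and we close with the questions that remain.

\section{Unstable regions and their persistence}
\label{sec:ODE}

This section concerns ordinary differential equations only. We write~$\tau$ for time, a prime for $\ud/\ud\tau$, and~$\phi^\tau$ for the local flow of a smooth vector field on a manifold without boundary.

\subsection{Persistence under regular and singular perturbations}

\begin{defn}\label{def:U}
A nonempty open set~$U$ with compact closure is an \emph{unstable region} if there are $T>0$, a continuous family of norms~$|\cdot|_z$ on the tangent spaces, and a continuous one-form~$\omega_z$, $z\in\overline U$, with the following properties.
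\begin{enumerate}[(a)]
\item The flow is defined on~$\overline U$ up to time~$2T$, and $\phi^\tau(\overline U)\subset U$ for $T\leq\tau\leq2T$.
\item For every $z\in\overline U$ the cone $\{\xi: |\xi|_z\leq\omega_z(\xi)\}$ contains nonzero vectors, and the image $\xi^+=\ud\phi^T(z)\xi$ of each of them satisfies
\begin{equation}\label{eq:cone}
\max\{|\xi^+|,\,2\omega(\xi)\}<\omega(\xi^+).
\end{equation}
\end{enumerate}
\end{defn}

By compactness, the inclusion in~(a) and the inequality in~(b) hold with a uniform margin. They therefore remain true for any maps that are uniformly $C^1$-close on~$\overline U$ to~$\phi^\tau$, $T\leq\tau\leq2T$.

\begin{lem}\label{lem:persist}
Let~$U$ be an unstable region for $x'=F(x)$.
\begin{enumerate}[(i)]
\item $U$ is an unstable region for every vector field that is sufficiently $C^1$-close to~$F$ on a compact neighborhood of $\bigcup_{0\leq\tau\leq2T}\phi^\tau(\overline U)$.
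\item $U\times\Tor^n$ is an unstable region for any smooth system $x'=F(x)$, $\theta'=\Omega(x)$.
\item Consider a smooth system $x'=f(x,y,\kappa)$, $\kappa y'=h(x,y,\kappa)$ with $y\in\R^n$. Suppose that~$\psi$ is smooth and that at the points $(x,\psi(x),0)$ we have $h=0$ and $f=F$, and all eigenvalues of~$\partial_yh$ have negative real part. If $\delta>0$ and then $\kappa>0$ are small enough, the set $\{x\in U,\ |y-\psi(x)|<\delta\}$ is an unstable region.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(i) follows from the preceding observation. In the other two parts we pull~$\omega$ back by the projection onto~$x$.

In~(ii), a tangent vector $(\xi,\vartheta)$ is mapped in time~$T$ to $(\xi^+,\vartheta^+)$ with $|\vartheta^+|\leq|\vartheta|+C|\xi|$. Use the norm $\max\{|\xi|,|\vartheta|/C\}$. A nonzero vector in the cone then has $|\vartheta^+|/C\leq2\omega(\xi)<\omega(\xi^+)$, which gives~\eqref{eq:cone}.

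For~(iii) we use Fenichel's normal form~\cite{Fen,Jones}. Near a compact part of the graph of~$\psi$ there are coordinates $(\tilde x,\tilde y)$, of any prescribed finite smoothness in $(x,y,\kappa)$ and equal to $(x,y-\psi(x))$ at $\kappa=0$, in which
\[\tilde x'=F_\kappa(\tilde x),\qquad \kappa\tilde y'=B(\tilde x,\tilde y,\kappa)\tilde y,\]
where $F_0=F$ and $B(\tilde x,0,0)=\partial_yh$. For small initial~$\tilde y$, both~$\tilde y(\tau)$ and its derivatives with respect to the initial data are $O(e^{-c\tau/\kappa})$ for some $c>0$. As $\kappa\to0$, the time-$\tau$ maps therefore converge in~$C^1$, uniformly for $T\leq\tau\leq2T$, to $(x,\tilde y)\mapsto(\phi^\tau(x),0)$. These limits satisfy (a) and~(b) for the maximum of the norms of the two components.
\end{proof}

\begin{lem}\label{lem:cat}
Some smooth vector field on an open subset of $(0,1)^7$ has an unstable region.
\end{lem}

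\begin{proof}
The suspension of the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is a flow on a closed three-manifold~$\Sigma$. It has a global frame whose members are multiplied by $\Lambda^\tau$, $1$ and $\Lambda^{-\tau}$ under~$\ud\phi^\tau$, where $\Lambda=(3+\sqrt5)/2>2$. Take $T=1$, the maximum norm in this frame, and twice the first coordinate for~$\omega$. Then~$\Sigma$ is an unstable region. Embed~$\Sigma$ in $(0,1)^7$. Its normal bundle is stably trivial and has rank $4>\dim\Sigma$, so it is trivial. Add the equation $\kappa y'=-y$ in the normal directions and apply Lemma~\ref{lem:persist}(iii).
\end{proof}

\subsection{An unstable region for interacting Fourier modes}

Let $S=-S$ be a finite subset of $\Z\setminus\{0\}$ and let $\mu_k=\mu_{-k}$ be real. On the real vector space of $z\in\mathbb C^S$ with $z_{-k}=\bar z_k$, consider
\begin{equation}\label{eq:G}
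z_k'=G_k(z):=\mu_kz_k-ik\sum_{l,l'\in S,\ l+l'=k}z_lz_{l'},\qquad k\in S.
\end{equation}
This system commutes with the rotations $z_k\mapsto e^{ik\theta}z_k$. We reproduce the vector field of Lemma~\ref{lem:cat} in its slow dynamics, in the spirit of the realization method for parabolic equations and neural networks~\cite{Pol,Vak}.

\begin{prop}\label{prop:modes}
There are~$S$ and~$(\mu_k)$ for which~\eqref{eq:G} has a rotation invariant unstable region.
\end{prop}

\begin{proof}
\emph{Step 1: a nonlinear response.} For a real parameter~$\mu$ and complex $A$ and~$B$, consider
\begin{equation}\label{eq:unit}
\begin{aligned}
A'&=\mu A-|A|^2A-B\bar A^2+2|B|^2A,\\
B'&=-3B-3A^3-6|A|^2B.
\end{aligned}
\end{equation}
Write $A=\sqrt y\,e^{i\theta}$ and $B=A^3\chi$, and put $W=\mu-y-y^2\chi+2y^3|\chi|^2$. Then $\theta'=\operatorname{Im}W$ and
\begin{equation}\label{eq:unitred}
y'=2y\operatorname{Re}W,\qquad \chi'=-3-3(1+2y+W)\chi .
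\end{equation}
This system has an equilibrium with $\chi=-1/(1+2y)$ when
\[\mu=H(y):=y-\frac{y^2}{1+2y}-\frac{2y^3}{(1+2y)^2}.\]
The Jacobian there has the block form
\[\begin{pmatrix}-2y+O(y^2)&O(y^3)\\O(1)&-3I+O(y)\end{pmatrix},\]
so the equilibrium is linearly stable for small $y>0$. Let~$\Psi$ be the analytic inverse of~$H$ near zero. We conclude that for~$\mu$ in some interval $(0,\mu_*)$ the system~\eqref{eq:unitred} has a hyperbolic sink with $y=\Psi(\mu)$. The function~$\Psi$ is not a polynomial, since otherwise the identity $\Psi(H(y))=y$ would fail near the pole of~$H$. Each derivative of~$\Psi$ thus has countably many zeros, and we fix $\mu_0\in(0,\mu_*)$ at which none of them vanishes.

\emph{Step 2: a cubic system.} Consider the closed span in $C^1([0,1]^7)$ of the functions $x\mapsto\Psi(\mu_0-b\cdot x)$ with $b\in(0,\mu_0/7)^7$. Differentiating in~$b$ and letting $b\to0$ shows that it contains all monomials, so it is the whole space; this argument is standard~\cite{Pin}. Let~$F$ be the vector field of Lemma~\ref{lem:cat}, approximate $F_j(x)/x_j$ on a compact set, and apply Lemma~\ref{lem:persist}(i). We obtain real numbers~$c_{pj}$ and vectors $b_p\in(0,\mu_0/7)^7$ such that
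\[x_j'=x_j\sum_pc_{pj}\Psi(\mu_0-b_p\cdot x)\]
has an unstable region in $(0,1)^7$. Here $j=1,\dotsc,7$, and we number the terms of the sum by $p=8,\dotsc,n$.

Replace this system by $x_j'=x_j\sum_pc_{pj}y_p$, where $(y_p,\chi_p)$ obeys~\eqref{eq:unitred} with $\mu=\mu_0-b_p\cdot x$ and with the right-hand side multiplied by~$\Gamma$. By Lemma~\ref{lem:persist}(iii), for a large fixed~$\Gamma$ there is an unstable region in $\{x_j>0,\ y_p>0\}$. We use Lemma~\ref{lem:persist}(ii) to restore the phases of the~$A_p$ and to add constant phases for complex variables~$X_j$ with $|X_j|^2=\sigma x_j$. For every $\sigma>0$ this gives an unstable region for
\begin{equation}\label{eq:cubic}
\begin{aligned}
X_j'&=\tfrac12X_j\textstyle\sum_pc_{pj}|A_p|^2,\\
\Gamma^{-1}A_p'&=\big(\mu_0-\sigma^{-1}\textstyle\sum_jb_{pj}|X_j|^2\big)A_p-|A_p|^2A_p-B_p\bar A_p^2+2|B_p|^2A_p,\\
\Gamma^{-1}B_p'&=-3B_p-3A_p^3-6|A_p|^2B_p.
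\end{aligned}
\end{equation}
The region is invariant under all maps $(X_j,A_p,B_p)\mapsto(e^{i\theta_j}X_j,e^{i\theta_p}A_p,e^{3i\theta_p}B_p)$.

\emph{Step 3: the wave numbers.} Put $k_l=10^l$ for $1\leq l\leq n$, and let $S=S_1\cup S_2$ with
\[S_1=\pm\{k_j,\ k_p,\ 3k_p\},\qquad S_2=\pm\{2k_p,\ k_p+k_j,\ k_p-k_j\}.\]
An integer relation $\sum n_lk_l=0$ with all $|n_l|\leq9$ is trivial. Hence a relation $l+l'=k$ in~$S$ holds coefficient by coefficient. The sum of the coefficients is odd on~$S_1$ and even on~$S_2$, so such a relation involves either no member of~$S_1$ or exactly two. Up to signs and order, the relations of the second kind express $2k_p$ as $k_p+k_p$ or $3k_p-k_p$, or express $k_p\pm k_j$ as the sum of~$k_p$ and~$\pm k_j$.

Set $(z_{k_j},z_{k_p},z_{3k_p})=\kappa^{-1/2}(X_j,A_p,B_p)$, and let $\mu_k=-\nu_k/\kappa$ with $\nu_k>0$ for $k\in S_2$. Then~\eqref{eq:G} has the form required in Lemma~\ref{lem:persist}(iii). The fast variables are the modes in~$S_2$, their eigenvalues are~$-\nu_k$, and~$\psi$ is given by
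\begin{gather*}
z_{k_p+k_j}=-2i\alpha_{pj}A_pX_j,\qquad z_{k_p-k_j}=-2i\beta_{pj}A_p\bar X_j,\\
z_{2k_p}=-2ik_p\,\nu_{2k_p}^{-1}\,(A_p^2+2B_p\bar A_p),
\end{gather*}
where $\alpha_{pj}=(k_p+k_j)/\nu_{k_p+k_j}$ and $\beta_{pj}=(k_p-k_j)/\nu_{k_p-k_j}$ are arbitrary positive numbers. The slow equations are
\begin{align*}
X_j'&=\mu_{k_j}X_j-2ik_j\textstyle\sum_p(z_{k_p+k_j}\bar A_p+\bar z_{k_p-k_j}A_p),\\
A_p'&=\mu_{k_p}A_p-2ik_p\big(z_{2k_p}\bar A_p+\bar z_{2k_p}B_p+\textstyle\sum_j(z_{k_p+k_j}\bar X_j+z_{k_p-k_j}X_j)\big),\\
B_p'&=\mu_{3k_p}B_p-6ik_pz_{2k_p}A_p .
\end{align*}
Substituting~$\psi$ gives exactly~\eqref{eq:cubic} if $\mu_{k_j}=0$, $\mu_{k_p}=\Gamma\mu_0$, $\mu_{3k_p}=-3\Gamma$, $\nu_{2k_p}=4k_p^2/\Gamma$, and
\[8k_j(\beta_{pj}-\alpha_{pj})=c_{pj},\qquad 4k_p\sigma(\alpha_{pj}+\beta_{pj})=\Gamma b_{pj}.\]
Since $b_{pj}>0$, these equations have positive solutions when~$\sigma$ is small. Lemma~\ref{lem:persist}(iii) now provides an unstable region for small~$\kappa$. It is rotation invariant because~$\psi$ is equivariant.
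\end{proof}

\section{Populations of oscillators under persistent forcing}
\label{sec:forced}

We now show that a weakly damped population stays close to the uniform density under any small smooth forcing. Integrals and convolutions on~$\Tor$ use the measure $\ud x/2\pi$, so the uniform density is~$1$. We always write $\rho=1+u$ and $\partial=\partial_x$, and we put
\[\hat u_k=\int ue^{-ikx},\qquad \norm u_\sigma^2=\sum_k\max\{1,|k|\}^{2\sigma}|\hat u_k|^2.\]
Recall that multiplication by $b\in H^n$, $n\geq1$, has norm at most $C\norm b_n$ on~$H^\sigma$ for $|\sigma|\leq n$.

\subsection{A weakly damping coupling function}

Fix an integer $a\geq2$ and let
\[g_0(x)=2\sum_{k\geq1}k^{-2a-1}\sin kx .\]
This function is a polynomial on $(0,2\pi)$ and belongs to $C^{2a-1}(\Tor)$; its next derivative jumps at zero. Let $0\leq D\leq1$. No constant in this section depends on~$D$. Let~$K$ be the Fourier multiplier with symbol $\gamma_k=|k|^{-2a}+Dk^2$ for $k\neq0$ and $\gamma_0=1$, and define the dual norms
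\[\norm\eta_+^2=\sum_k\gamma_k|\hat\eta_k|^2,\qquad \norm\eta_-^2=\sum_k\gamma_k^{-1}|\hat\eta_k|^2 .\]
Since $\norm\eta_+^2$ is comparable to $\norm\eta_{-a}^2+D\norm\eta_1^2$, we have
\begin{equation}\label{eq:mult}
\norm{b\eta}_\pm\leq C\norm b_a\norm\eta_\pm,\qquad \norm\eta_{-a}\leq\norm\eta_+,\qquad\norm\eta_-\leq\norm\eta_a .
\end{equation}
We call a real function $q\in C^1(\Tor)$ of mean zero \emph{$\e$-small} if
\[|\hat q_k|\leq\e\,(|k|^{-2a-1}+D)\qquad\text{for all }k\neq0.\]
For such~$q$ and for~$\eta$ of mean zero, we have $K\eta=g_0*\eta_x-D\eta_{xx}$ and
\begin{equation}\label{eq:K}
\norm{K\eta}_-=\norm\eta_+,\qquad\norm{g_0*\eta_x}_-\leq\norm\eta_+,\qquad\norm{q*\eta_x}_-\leq\e\norm\eta_+ .
\end{equation}

The forced population is described by
\begin{equation}\label{eq:forced}
\partial_t\rho+\partial(\rho v)=D\rho_{xx},\qquad v=(g_0+q)*\rho+f(t,x),
\end{equation}
where~$f$ is a given continuous function of~$t$ with values in $C^\infty(\Tor)$. Conservation of mass bounds~$v$ in~$C^1$. The usual energy estimates therefore show that \eqref{eq:forced}, and~\eqref{eq:MF} with $g\in C^1$, are globally well posed for probability densities in~$H^m$, $m\geq2$, and that smooth families of data give smooth families of solutions. We compute with smooth solutions; the resulting bounds extend to~$H^m$ by approximation.

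\begin{lem}\label{lem:linear}
There are $\delta_0,C>0$ with the following property. Suppose that $\partial_t\rho+\partial(\rho v)=D\rho_{xx}$ with $\norm u_{a+1}+\norm v_{a+1}\leq\delta_0$, and that~$\eta$ has mean zero and solves
\begin{equation}\label{eq:linear}
\partial_t\eta+v\eta_x+K\eta=R+c(t)
\end{equation}
for some function~$c$ of time alone. Then $\cE=\int\rho\eta^2$ is comparable to~$\norm\eta_0^2$, and
\[\dot\cE\leq-\norm\eta_+^2+C\norm R_-^2 .\]
\end{lem}

\begin{proof}
The weight~$\rho$ makes the transport terms cancel, leaving
\[\dot\cE=-2\norm\eta_+^2-2\int u\eta K\eta+D\int u_{xx}\eta^2+2\int\rho\eta\,(R+c).\]
The second and third terms are at most $C\delta_0\norm\eta_+^2$ by \eqref{eq:mult} and~\eqref{eq:K}. Integrating~\eqref{eq:linear} over~$\Tor$ gives $|c|=|\int v_x\eta+\int R|\leq\delta_0\norm\eta_++\norm R_-$. The last term is therefore at most $C\norm\eta_+(\norm R_-+\delta_0\norm\eta_+)$, and Young's inequality completes the proof.
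\end{proof}

\subsection{Slow growth of high derivatives}

For the rest of this section let $m\geq4a+1$ be an integer and put $s=m-a-1$. Constants may depend on $a$ and~$m$. In an estimate for~$\norm u_m$ the damping controls only~$\norm u_{m-a}$, so we must remove several orders of commutators. We do this with a differential version of Alinhac's good unknown~\cite{Ali}.

\begin{lem}\label{lem:growth}
There are $\delta,C>0$ such that the following holds for $0<\e\leq\delta$. If~$q$ is $\e$-small and a solution of~\eqref{eq:forced} satisfies $\norm u_s\leq\delta$ and $\norm f_{m+a+1}\leq\e$ on $[t_0,t]$, then
\[\norm{u(t)}_m\leq C\big(\norm{u(t_0)}_m+\e\sqrt{t-t_0}\big).\]
\end{lem}

\begin{proof}
Put $w=\log\rho$, $V=v-Dw_x$ and $L=\partial_t+V\partial$. Then $L\rho=-\rho V_x$, which implies that~$L$ commutes with $\rho^{-1}\partial$. Expand
\[(\rho^{-1}\partial)^{m+1}=\sum_{j=0}^mp_j\partial^{m+1-j}\qquad\text{and let}\qquad P=\sum_{j=0}^{2a}p_j\partial^{m+1-j}.\]
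Here $p_0=\rho^{-m-1}$. For $j\geq1$, the coefficient~$p_j$ is a polynomial in $\rho^{-1},\partial u,\dotsc,\partial^ju$ in which every monomial contains a derivative of~$u$.

The discarded part of the sum has order at most $m-2a$. So does its commutator with~$L$, which equals $-[L,P]$. On the other hand, Leibniz's rule gives
\[[L,P]=\sum_{j=0}^{2a}\Big((Lp_j)\,\partial^{m+1-j}-p_j\sum_{l=0}^{m-j}\binom{m+1-j}{l}(\partial^{m+1-j-l}V)\,\partial^{l+1}\Big).\]
Hence the terms of order greater than $m-2a$ in this formula cancel, and these include all terms containing~$Lp_j$. Locally there is a function~$M$ with $M_x=\rho$ and $M_t=-\rho V$, so that $LM=0$. Applying the commutator to~$M$, we find that
\[Y:=PM=\sum_{j=0}^{2a}p_j\,\partial^{m-j}u\]
satisfies $LY=-\cB V$, where
\[\cB=\sum_{j=0}^{2a}\ \sum_{l=0}^{m-2a-1}\binom{m+1-j}{l}p_j\,(\partial^l\rho)\,\partial^{m+1-j-l}.\]
In these sums $j+a\leq3a\leq s$ and $l+a\leq s$. Therefore $p_0-1$ and $p_1,\dotsc,p_{2a}$ have $H^a$ norms at most~$C\delta$, and
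\[\cB=\partial^{m+1}+\sum_{i=2}^{m+1}b_i\partial^i\qquad\text{with }\norm{b_i}_a\leq C\delta.\]
In particular, $\eta=Y-\int Y$ satisfies
\begin{equation}\label{eq:equiv}
\norm{\eta-\partial^mu}_0\leq C\delta\norm{\partial^mu}_0,\qquad\norm{\eta-\partial^mu}_+\leq C\delta\norm{\partial^mu}_+ .
\end{equation}

The function~$\eta$ solves~\eqref{eq:linear} with $R=K\eta-\cB V+Dw_x\eta_x$. To estimate~$R$, write
\[\partial^{m+1}V=K\partial^mu+q*\partial^{m+1}u+\partial^{m+1}f-D\partial^{m+2}(w-u).\]
Since $\log(1+u)-u$ vanishes to second order at $u=0$, Moser's composition estimate gives $\norm{w-u}_{m+1}\leq C\delta\norm u_{m+1}$. Thus
\[\norm{D\partial^{m+2}(w-u)}_-\leq\sqrt D\,\norm{w-u}_{m+1}\leq C\delta\norm{\partial^mu}_+ .\]
With~\eqref{eq:K} this yields $\norm{\partial^{m+1}V-K\partial^mu}_-\leq\e+C\delta\norm{\partial^mu}_+$. Moreover, $\norm{b_i\partial^iV}_-\leq C\delta\norm{\partial^{m+1}V}_-$ and $\norm{Dw_x\eta_x}_-\leq C\delta\norm\eta_+$. Using~\eqref{eq:equiv} we arrive at
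\[\norm R_-\leq C\e+C\delta\norm\eta_+ .\]
For small~$\delta$, Lemma~\ref{lem:linear} gives $\dot\cE\leq C\e^2$. By~\eqref{eq:equiv}, $\cE$ is comparable to~$\norm u_m^2$.
\end{proof}

\subsection{Bounds that are uniform in time}

Lemma~\ref{lem:growth} allows growth like~$\sqrt t$. We now show that the population forgets its past faster than this. The proof combines decay by interpolation, as in~\cite{SG}, with a dyadic comparison similar to that of~\cite{BS}. We write $1+u^{t_0}$ for the solution of~\eqref{eq:forced}, with the same~$f$, that is uniform at time~$t_0$. Given~$S$, we write~$Q$ for the projection onto the modes outside $S\cup\{0\}$.

\begin{prop}\label{prop:bound}
There are $\e_0,C>0$ such that the following holds for $0<\e\leq\e_0$ and any $t_1>0$. If~$q$ is $\e$-small, $\norm{u(0)}_m\leq\e$, and $\norm f_{m+a+1}\leq\e$ on $[0,t_1]$, then on this interval the solution of~\eqref{eq:forced} satisfies
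\begin{equation}\label{eq:bound}
\norm{u(t)}_s\leq C\e,\qquad\norm{u(t)-u^0(t)}_s\leq C\e\,(1+t)^{-1/(2a)} .
\end{equation}
If in addition $Qf=0$, then
\begin{equation}\label{eq:tail}
\norm{Qu(t)}_{s-2a-2}\leq\norm{Qu(0)}_{s-2a-2}+C\e^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix a small~$\delta$ and consider the family consisting of~$u$ and all~$u^{t_0}$ with $t_0\geq0$. Suppose first that every member has $H^s$ norm at most~$\delta$ from its starting time up to time~$t$.

Let $\ell\geq1$, and let $u_1$ and~$u_2$ be members whose starting times lie in $[t-2\ell,t-\ell]$. Let~$\eta$ be the primitive of $u_1-u_2$ with mean zero. On $[t-\ell,t]$, Lemma~\ref{lem:growth} gives
\[\norm\eta_{m+1}\leq\Lambda:=C\e\sqrt\ell .\]
Subtracting the two equations shows that~$\eta$ solves~\eqref{eq:linear} with $v=v_1$ and $R=-u_2\,(g_0*\eta_x)-\rho_2\,(q*\eta_x)$. As $\norm R_-\leq C\delta\norm\eta_+$, the energy $\cE=\int\rho_1\eta^2$ satisfies $\dot\cE\leq-\frac12\norm\eta_{-a}^2$. Interpolating~$L^2$ between $H^{-a}$ and~$H^{m+1}$ turns this into
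\[\frac{\ud}{\ud t}\frac{\cE}{\Lambda^2}\leq-\frac1C\Big(\frac{\cE}{\Lambda^2}\Big)^{1+a/(m+1)} .\]
Integration over $[t-\ell,t]$ gives $\norm{\eta(t)}_0\leq C\Lambda\ell^{-(m+1)/(2a)}$. We now interpolate~$H^{s+1}$ between $L^2$ and~$H^{m+1}$. Since $m-s=a+1$,
\begin{equation}\label{eq:forget}
\norm{u_1(t)-u_2(t)}_s\leq C\Lambda\ell^{-(a+1)/(2a)}\leq C\e\,\ell^{-1/(2a)} .
\end{equation}

Let~$\tilde u$ be any member, with starting time~$t_0$. If $t-t_0\leq1$ then $\norm{\tilde u(t)}_s\leq C\e$ by Lemma~\ref{lem:growth}. Otherwise choose~$J$ with $2^J\leq t-t_0<2^{J+1}$ and write, at time~$t$,
\[\tilde u=u^{t-1}+\sum_{j=0}^{J-1}\big(u^{t-2^{j+1}}-u^{t-2^j}\big)+\big(\tilde u-u^{t-2^J}\big).\]
By~\eqref{eq:forget} the norms of the differences are bounded by a geometric series. So again $\norm{\tilde u(t)}_s\leq C\e$, with~$C$ independent of $t$ and~$t_0$. Choose~$\e_0$ with $C\e_0<\delta$. The largest $H^s$ norm in the family depends continuously on~$t$, so it never reaches~$\delta$. Our supposition thus holds on all of $[0,t_1]$. This proves the first bound in~\eqref{eq:bound}, and the second follows from~\eqref{eq:forget} with $\ell=t$ when $t\geq1$.

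If $Qf=0$ and $k\notin S\cup\{0\}$, then
\[\partial_t\hat u_k=-(\gamma_k+ik\hat q_k)\hat u_k-ik\,\widehat{(uv)}_k .\]
The real part of $\gamma_k+ik\hat q_k$ is at least $\frac12|k|^{-2a}$, and $\norm{uv}_s\leq C\e^2$. Hence $|\hat u_k(t)|\leq|\hat u_k(0)|+C\e^2|k|^{2a+1-s}$, which implies~\eqref{eq:tail}.
\end{proof}

\section{Collective chaos in the continuum limit}
\label{sec:main}

We now add finitely many harmonics to~$g_0$ so that the corresponding order parameters follow~\eqref{eq:G}. Their effect on the population is a forcing of the kind just studied. The principal case of the following theorem is $D=0$ and $q=0$, for which $g\in C^{2a-1}$.

\begin{thm}\label{thm:main}
Let $a\geq2$ be an integer and $m=4a+1$. There are a real trigonometric polynomial~$g_1$ with frequencies in a finite set~$S$, numbers $D_0,\lambda>0$, and a nonempty open set~$\cU$ of probability densities in~$H^m$ with the following property. Let $0\leq D\leq D_0$, let~$q$ be $D_0$-small, and consider~\eqref{eq:MF} with $g=g_0+g_1+q$.
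\begin{enumerate}[(a)]
\item Every solution starting in~$\cU$ satisfies $\norm{\rho(t)-1}_{C^{2a}}\leq\frac12$ for all $t\geq0$.
\item There is an invariant set $\cA\subset\cU$, compact in~$C^{2a}$, that attracts~$\cU$ uniformly in~$C^{2a}$.
\item Along every solution starting in~$\cU$, the linearized equation has a solution~$\zeta$ of mean zero with
\[\limsup_{t\to\infty}\frac1t\log\max_{k\in S}|\hat\zeta_k(t)|\geq\lambda .\]
\item The topological entropy of the dynamics on~$\cA$ is at least~$\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $S$, $\mu_k$ and the unstable region~$U$ from Proposition~\ref{prop:modes}, with $T$, $|\cdot|_z$ and~$\omega$ as in Definition~\ref{def:U}. For small $\e>0$, define~$g_1$ by
\[\widehat{(g_0+g_1)}_k=1+i\e\mu_k/k\qquad(k\in S).\]
Put $D_0=\e^2$ and $\lambda=\e T^{-1}\log2$, and let
\[\cU=\Big\{1+u:\ u\in H^m,\ \int u=0,\ \e^{-1}(\hat u_k)_{k\in S}\in U,\ \norm{Qu}_m<\e^{3/2}\Big\}.\]
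Here $s=3a$. The constants below do not depend on $\e$, $D$, $q$ or the solution.

\emph{Step 1: the order parameters.} For a solution starting in~$\cU$, write
\[\hat u_k(t)=\e\,e^{-ikt}z_k(\tau),\qquad\tau=\e t,\quad k\in S .\]
Let~$\mathcal N$ be a closed ball whose interior contains $\phi^\tau(\overline U)$ for $0\leq\tau\leq2T$. The density solves~\eqref{eq:forced} with $f=g_1*\rho$. As long as~$z$ has stayed in~$\mathcal N$, each Sobolev norm of~$f$ is~$O(\e)$. Proposition~\ref{prop:bound}, with~$C\e$ in place of~$\e$, then gives
\begin{equation}\label{eq:apriori}
\norm u_s+\norm v_s\leq C\e,\qquad\norm{Qu}_0\leq C\e^{3/2}.
\end{equation}
In particular, both~$u$ and $v=g*u$ equal $(1-Q)u$ up to $O(\e^{3/2})$ in~$L^2$. For $k\in S$,
\[\partial_t\hat u_k=\big(-ik+\e\mu_k+O(\e^2)\big)\hat u_k-ik\,\widehat{(uv)}_k ,\]
and so $z'=G(z)+O(\sqrt\e)$. If $z(nT)\in U$, Gronwall's inequality yields
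\begin{equation}\label{eq:shadow}
|z(nT+\tau)-\phi^\tau(z(nT))|\leq C\sqrt\e\qquad(0\leq\tau\leq2T).
\end{equation}
Fix a compact rotation invariant neighborhood $U'\subset U$ of $\bigcup_{T\leq\tau\leq2T}\phi^\tau(\overline U)$. For small~$\e$, induction on~$n$ shows that~$z$ never reaches the boundary of~$\mathcal N$ and that $z(\tau)\in U'$ for all $\tau\geq T$. Thus \eqref{eq:apriori} and~\eqref{eq:shadow} hold for all time. Since $H^{s-1}\subset C^{2a}$, this proves~(a).

\emph{Step 2: the attracting set.} Let~$\cX_t$ be the closure in~$H^{s-1}$ of the set of all~$\rho(t')$ with $t'\geq t$ and $\rho(0)\in\cU$. By~\eqref{eq:apriori} the set~$\cX_0$ is compact, so on it the topologies of $H^{s-1}$, of~$C^{2a}$ and of weak convergence agree. As~$g$ is Lipschitz, \eqref{eq:MF} defines a weakly continuous semiflow on probability measures~\cite{Szn}. Its time-$t$ map therefore sends~$\cX_0$ onto~$\cX_t$. It follows that $\cA=\bigcap_t\cX_t$ is compact and invariant and attracts~$\cU$ uniformly.

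To see that $\cA\subset\cU$, apply Proposition~\ref{prop:bound} to~$u^0$ with $m+3a+3$ in place of~$m$. By~\eqref{eq:tail}, $\norm{Qu^0(t)}_m\leq C\e^2$ for all~$t$. By~\eqref{eq:bound}, $u(t)-u^0(t)\to0$ in~$H^s$, uniformly over~$\cU$. Hence every $1+u\in\cA$ has $\norm{Qu}_m\leq C\e^2<\e^{3/2}$. It also has $\e^{-1}(\hat u_k)_{k\in S}\in U'$ by Step~1. This proves~(b).

\emph{Step 3: an invariant cone.} Let~$\zeta$ have mean zero and solve the linearized equation
\[\partial_t\zeta+\partial\big(v\zeta+\rho\,(g*\zeta)\big)=D\zeta_{xx}.\]
Write $\hat\zeta_k(t)=e^{-ikt}\xi_k(\tau)$ for $k\in S$, and $Q\zeta=\eta_x$ with~$\eta$ of mean zero. Then~$\eta$ solves~\eqref{eq:linear} with
\[R=(1-Q)(v\eta_x)-q*\eta_x-Q\big(v\,(1-Q)\zeta+u\,(g*\zeta)\big).\]
The first term has only finitely many modes, so its norm is at most $C\norm{v\eta_x}_{-a-1}\leq C\e\norm\eta_{-a}$. With \eqref{eq:mult}, \eqref{eq:K} and~\eqref{eq:apriori} we get $\norm R_-\leq C\e(\norm\eta_++|\xi|)$. By Lemma~\ref{lem:linear},
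\begin{equation}\label{eq:eta}
\dot\cE\leq-\tfrac12\norm\eta_{-a}^2+C\e^2|\xi|^2 .
\end{equation}
In the equation for~$\hat\zeta_k$, $k\in S$, the terms containing~$\eta$ are likewise $O(\e\norm\eta_{-a})$. Treating the other terms as in Step~1, we obtain
\begin{equation}\label{eq:xi}
\xi'=\ud G(z)\xi+O\big(\sqrt\e\,|\xi|+\norm\eta_{-a}\big).
\end{equation}

Let a superscript~$(n)$ denote the value at $\tau=nT$, and let~$\Xi$ be the maximum of~$|\xi|$ on $I=[nT,(n+1)T]$. Integrating~\eqref{eq:eta} gives
\begin{equation}\label{eq:etaint}
\cE^{(n+1)}+\frac1{2\e}\int_I\norm\eta_{-a}^2\,\ud\tau\leq\cE^{(n)}+C\e\,\Xi^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\int_I\norm\eta_{-a}\,\ud\tau\leq C\sqrt\e\,(\sqrt{\cE^{(n)}}+\Xi)$. Gronwall's inequality for~\eqref{eq:xi} now gives $\Xi\leq C(|\xi^{(n)}|+\sqrt{\cE^{(n)}})$ for small~$\e$. Together with~\eqref{eq:shadow} it then gives
\begin{equation}\label{eq:xiint}
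\big|\xi^{(n+1)}-\ud\phi^T(z^{(n)})\xi^{(n)}\big|\leq C\sqrt\e\,\big(|\xi^{(n)}|+\sqrt{\cE^{(n)}}\big).
\end{equation}

Put $\omega^{(n)}=\omega_{z^{(n)}}(\xi^{(n)})$ and suppose that
\begin{equation}\label{eq:bigcone}
\max\big\{|\xi^{(n)}|_{z^{(n)}},\sqrt{\cE^{(n)}}\big\}\leq\omega^{(n)} .
\end{equation}
The inequality~\eqref{eq:cone} has a uniform margin, and the norms and~$\omega$ are uniformly continuous on~$\overline U$. For small~$\e$, \eqref{eq:shadow} and~\eqref{eq:xiint} therefore imply $|\xi^{(n+1)}|_{z^{(n+1)}}\leq\omega^{(n+1)}$ and
\begin{equation}\label{eq:double}
2\omega^{(n)}\leq\omega^{(n+1)}\leq C_1\omega^{(n)}
\end{equation}
for a constant~$C_1$. By~\eqref{eq:etaint}, $\sqrt{\cE^{(n+1)}}\leq(1+C\e)\,\omega^{(n)}\leq\omega^{(n+1)}$. So~\eqref{eq:bigcone} passes from~$n$ to~$n+1$. Starting with $\eta=0$ and a nonzero~$\xi$ in the cone at~$z(0)$, we get $\omega^{(n)}\geq2^n\omega^{(0)}>0$. This proves~(c).

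\emph{Step 4: entropy.} By~\eqref{eq:cone} there are $z_*\in U$ and~$\xi_*$ with $|\xi_*|_{z_*}<\omega_{z_*}(\xi_*)$. A short segment $z_*+\sigma\xi_*$, $0\leq\sigma\leq\sigma_0$, is then contained in~$U$ and tangent to the cones. Consider the solutions that start from this segment with $Qu=0$. Their derivatives with respect to~$\sigma$ satisfy~\eqref{eq:bigcone} for all~$n$. For a parameter interval~$J$, let~$\ell_n(J)$ be the integral of~$\omega$ along the curve $\sigma\mapsto z^{(n)}$, $\sigma\in J$. By~\eqref{eq:double},
\[2\ell_n(J)\leq\ell_{n+1}(J)\leq C_1\ell_n(J).\]

Let $\ell_*=\ell_0([0,\sigma_0])$. A curve tangent to the cones has length comparable to~$\int\omega$, and~$\omega$ is nearly constant along a short curve. If~$\sigma_0$ is small, there is thus $d>0$ such that every such curve with $\ell_*\leq\int\omega\leq C_1\ell_*$ has endpoints at least~$d$ apart.

Divide $[0,\sigma_0]$ into~$2^n$ intervals with equal~$\ell_0$. If~$J$ joins two division points, there is a first $j\leq n$ with $\ell_j(J)\geq\ell_*$, and then $\ell_j(J)\leq C_1\ell_*$. At time $jT/\e$ the vectors $(\hat u_k)_{k\in S}$ of the two solutions differ by at least~$\e d$. We have found~$2^n$ orbits that separate by a fixed amount within time $nT/\e$, so the entropy on~$\cX_0$ is at least~$\lambda$. Every invariant probability measure on~$\cX_0$ is carried by~$\cA$, and the variational principle gives~(d).
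\end{proof}

\begin{rem}
The form~$\omega$ is pulled back from the variables~$x_j$ in the proof of Proposition~\ref{prop:modes}, which are multiples of $|\hat\rho_{k_j}|^2$. The growth in~(c) is therefore visible in the moduli of seven order parameters. In particular it is not a drift along the rotation symmetry.
\end{rem}

With noise, the singularity of~$g$ at zero can be removed.

\begin{cor}\label{cor:noise}
For every $D>0$ there is a trigonometric polynomial~$g$ for which~\eqref{eq:MF} has the properties (a)--(d) of Theorem~\ref{thm:main}, for some $\lambda>0$.
\end{cor}

\begin{proof}
For $D=D_0$, let~$-q$ be the part of the Fourier series of~$g_0$ with $|k|>n$. It is $D_0$-small once $n^{-2a-1}\leq D_0^2$. For any other~$D$, multiply~$g$ by $D/D_0$ and rescale time.
\end{proof}

\section{An example of a universal chaos function}
\label{sec:N}

We return to the finite network~\eqref{eq:N}, which we consider modulo a common shift of all phases. Here the chaos comes from the Lorenz equations
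\begin{equation}\label{eq:Lorenz}
x'=10(y-x),\qquad y'=28x-y-xz,\qquad z'=xy-\tfrac83z .
\end{equation}
By Tucker's computer-assisted theorem they have a robust attractor: there is a bounded trapping region in which the maximal invariant set of every sufficiently $C^1$-close vector field is a transitive singular-hyperbolic attractor~\cite{Tuc,AP}. For a $C^2$ vector field such an attractor carries a physical measure with a positive Lyapunov exponent~\cite{APPV}. We call these sets, and their smoothly embedded copies, \emph{Lorenz attractors}.

\subsection{The Lorenz equations as a network of four phases}

\begin{lem}\label{lem:four}
There are polynomials~$h_{ij}$, for distinct $i,j\in\{0,1,2,3\}$, such that the map
\[x=\xi_0-\xi_1+\xi_2-\xi_3,\qquad y=\xi_0-\xi_2,\qquad z=\xi_1-\xi_3\]
conjugates the system $\xi_i'=\sum_{j\neq i}h_{ij}(\xi_i-\xi_j)$, taken modulo common shifts, to~\eqref{eq:Lorenz}.
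\end{lem}

\begin{proof}
The map is onto and its kernel is the diagonal. The linear part of~\eqref{eq:Lorenz} thus lifts to a matrix with zero row sums, which has the required form. For the quadratic part, put $d_i=(\xi_i-\xi_{i+1})^2$ with indices modulo four, and take $\xi_i'=\frac12(-1)^i(d_i-d_{i-1})$. This gives $x'=0$ and
\[y'=\tfrac12(d_0+d_1-d_2-d_3)=-xz,\qquad z'=\tfrac12(d_0-d_1-d_2+d_3)=xy.\qedhere\]
\end{proof}

\subsection{One coupling function for all network sizes}

We let four equal clusters carry these equations. The oscillators that are left over form a fifth cluster, which follows the others without acting on them.

\begin{thm}\label{thm:N}
There is $g\in C^\infty(\Tor)$ such that, for every $N\geq4$, the network~\eqref{eq:N} has an asymptotically stable affine copy of the attractor of~\eqref{eq:Lorenz}, with time slowed by the factor $N/\lfloor N/4\rfloor\leq7$. Moreover, $g$ has a $C^2$-neighborhood in which every smooth coupling function gives an asymptotically stable Lorenz attractor for every $N\geq4$. In particular, some trigonometric polynomial does so.
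\end{thm}

\begin{proof}
For a large constant~$\kappa$, complete the functions of Lemma~\ref{lem:four} by setting
\[h_{ii}(\xi)=-\kappa\xi\quad(0\leq i\leq4),\qquad h_{i4}=0,\quad h_{4i}=h_{0i}\quad(0\leq i\leq3).\]
Fix an open ball~$\mathcal O$ containing the closure of the trapping region of~\eqref{eq:Lorenz}. Choose~$R$ so that $|\xi_i-\xi_j|\leq R-2$ on~$\mathcal O$ for $i,j\leq3$. Let
\[(\theta_0,\dotsc,\theta_4)=\tfrac{2\pi}{23}\,(0,1,4,9,11),\qquad\sigma=\tfrac{\pi}{25R}.\]
The twenty differences $\theta_i-\theta_j$ with $i\neq j$ are distinct nonzero multiples of $2\pi/23$ in~$\Tor$. The arcs of radius~$\sigma R$ about them and about zero are therefore disjoint, and there is a smooth~$g$ with
\begin{equation}\label{eq:windows}
g(\theta_i-\theta_j+\sigma\xi)=\sigma h_{ij}(\xi)\qquad(|\xi|\leq R,\ 0\leq i,j\leq4).
\end{equation}
For a smooth~$\tilde g$ near~$g$, define~$\tilde h_{ij}$ by the same formula.

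Write $N=4n+r$ with $0\leq r\leq3$. Divide the oscillators into groups $P_0,\dotsc,P_3$ of size~$n$ and a group~$P_4$ of size~$r$. Put $\varphi_k=\theta_i+\sigma\psi_k$ for $k\in P_i$, and $\tau=nt/N$. While all $|\psi_k-\psi_l|\leq R$, the network with coupling function~$\tilde g$ reads
\begin{equation}\label{eq:groups}
\psi_k'=\frac1n\sum_{j=0}^4\sum_{l\in P_j}\tilde h_{ij}(\psi_k-\psi_l)\qquad(k\in P_i).
\end{equation}
On the invariant subspace where $\psi_k=\xi_i$ for all $k\in P_i$, it becomes
\begin{equation}\label{eq:clusters}
\xi_i'=\sum_{j=0}^3\tilde h_{ij}(\xi_i-\xi_j)+\frac rn\,\tilde h_{i4}(\xi_i-\xi_4).
\end{equation}

If $r=0$ we omit~$\xi_4$, and~\eqref{eq:clusters} is a small perturbation of~\eqref{eq:Lorenz}. Let $r>0$. For $\tilde g=g$, the system~\eqref{eq:clusters} consists of~\eqref{eq:Lorenz} and the equation
\[\zeta'=-\kappa\zeta+\sum_{j=1}^3\big(h_{0j}(\xi_0-\xi_j+\zeta)-h_{0j}(\xi_0-\xi_j)\big)\]
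for $\zeta=\xi_4-\xi_0$. It does not depend on~$N$. Since $r/n\leq3$, the system for~$\tilde g$ is $C^2$-close to it on $\mathcal O\times[-1,1]$, uniformly in~$N$. Multiply all terms other than~$-\kappa\zeta$ by a cutoff function that is supported in~$\mathcal O$ and equals one near the trapping region. We may then regard $(x,y,z)$ as a point of a large torus. For large~$\kappa$ the compact manifold $\{\zeta=0\}$ is attracting and $2$-normally hyperbolic. By \cite[Theorem~4.1]{HPS} it persists, for~$\tilde g$ near~$g$, as an attracting $C^2$ graph that is $C^2$-close to it. Near the trapping region, the vector field on this graph is close to~\eqref{eq:Lorenz}. In both cases, then, \eqref{eq:clusters} has an asymptotically stable Lorenz attractor~$A$, which for $\tilde g=g$ is an affine copy of that of~\eqref{eq:Lorenz}.

It remains to prove stability transverse to the clusters. For $k,k'\in P_i$, the mean value theorem and~\eqref{eq:groups} give $(\psi_k-\psi_{k'})'=c(\tau)(\psi_k-\psi_{k'})$ with
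\[c(\tau)\leq-\kappa+3\max_{i\neq j;\ i,j\leq3}\norm{h_{ij}}_{C^1}+7\max_{i,j}\norm{\tilde h_{ij}-h_{ij}}_{C^1},\]
the norms being taken on $[-R,R]$. The term~$-\kappa$ comes from the group~$P_i$ if $i\leq3$, and from~$P_0$ if $i=4$. If~$\kappa$ is large and~$\tilde g$ is close to~$g$, then $c\leq-1$ for every~$N$. The largest diameter~$\Delta$ of a group thus satisfies $\Delta'\leq-\Delta$ almost everywhere, while the means of the groups obey~\eqref{eq:clusters} up to an error~$O(\Delta)$. Let~$V$ be a smooth strict Lyapunov function for~$A$ in~\eqref{eq:clusters}, which exists by~\cite{Wil}, and evaluate it at the means. For large~$C$, the function $V+C\Delta$ is a strict Lyapunov function for~$A$ in the full network near~$A$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that sustained collective chaos requires no heterogeneity, amplitude dynamics, noise or clustering. It occurs in a single population of identical phase oscillators, arbitrarily close to the uniform density. Since every solution in~$\cU$ is exponentially unstable, the chaos is not a transient on the way to a linearly stable periodic state. The freedom to add~$q$ shows that it also survives small changes of the coupling function that respect the decay of its Fourier coefficients.

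For $D=0$ our coupling functions have arbitrary but finite smoothness, because the proof needs a damping rate that decays only algebraically. We do not know whether a $C^\infty$ or analytic coupling function can sustain chaos among uniformly regular positive densities without noise. In particular, we do not decide the fate of the three-harmonic example in~\cite{CP}. Our construction gives no useful bound on the number of harmonics, and we do not claim that~$\cA$ is transitive.

Theorem~\ref{thm:N} settles the two questions of~\cite{B11} about finite networks. For $N\geq6$ its attractors consist of cluster states, and its coupling function differs from that of Theorem~\ref{thm:main}. A discrete version of Proposition~\ref{prop:bound} would be the natural way to show that the attracting set~$\cA$ has a counterpart, free of clusters, in every sufficiently large finite network.

{\small
\begin{thebibliography}{99}

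\bibitem{Ali} S.~Alinhac. Paracomposition et op\'erateurs paradiff\'erentiels. \emph{Comm. Partial Differential Equations}, 11:87--121, 1986.

\bibitem{AP} V.~Ara\'ujo and M.~J. Pacifico. \emph{Three-Dimensional Flows}. Springer, 2010.

\bibitem{APPV} V.~Ara\'ujo, M.~J. Pacifico, E.~R. Pujals, and M.~Viana. Singular-hyperbolic attractors are chaotic. \emph{Trans. Amer. Math. Soc.}, 361:2431--2485, 2009.

\bibitem{ABP} P.~Ashwin, C.~Bick, and C.~Poignard. State-dependent effective interactions in oscillator networks through coupling functions with dead zones. \emph{Phil. Trans. R. Soc. A}, 377:20190042, 2019.

\bibitem{AS} P.~Ashwin and J.~W. Swift. The dynamics of $n$ weakly coupled identical oscillators. \emph{J. Nonlinear Sci.}, 2:69--108, 1992.

\bibitem{BA} C.~Bick and P.~Ashwin. Chaotic weak chimeras and their persistence in coupled populations of phase oscillators. \emph{Nonlinearity}, 29:1468--1486, 2016. arXiv:1509.08824.

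\bibitem{BPM} C.~Bick, M.~J. Panaggio, and E.~A. Martens. Chaos in Kuramoto oscillator networks. \emph{Chaos}, 28:071102, 2018.

\bibitem{B11} C.~Bick, M.~Timme, D.~Paulikat, D.~Rathlev, and P.~Ashwin. Chaos in symmetric phase oscillator networks. \emph{Phys. Rev. Lett.}, 107:244101, 2011.

\bibitem{BS} J.~L. Bona and R.~Smith. The initial-value problem for the Korteweg--de Vries equation. \emph{Phil. Trans. R. Soc. A}, 278:555--601, 1975.

\bibitem{CP} P.~Clusella and A.~Politi. Irregular collective dynamics in a Kuramoto--Daido system. \emph{J. Phys. Complex.}, 2:014002, 2021. arXiv:2010.12801.

\bibitem{Daido} H.~Daido. Onset of cooperative entrainment in limit-cycle oscillators with uniform all-to-all interactions: bifurcation of the order function. \emph{Physica D}, 91:24--66, 1996.

\bibitem{Fen} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

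\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem{Jones} C.~K.~R.~T. Jones. Geometric singular perturbation theory. In Lecture Notes in Math. 1609, pages 44--118. Springer, 1995.

\bibitem{KKST} E.~Karatetskaia, A.~Kazakov, K.~Safonov, and D.~Turaev. Robust chaos in a totally symmetric network of four phase oscillators. arXiv:2408.06435, 2024.

\bibitem{OMA} G.~Orosz, J.~Moehlis, and P.~Ashwin. Designing the dynamics of globally coupled oscillators. \emph{Prog. Theor. Phys.}, 122:611--630, 2009.

\bibitem{Pin} A.~Pinkus. Approximation theory of the MLP model in neural networks. \emph{Acta Numerica}, 8:143--195, 1999.

\bibitem{Pol} P.~Pol\'a\v{c}ik. Parabolic equations: asymptotic behavior and dynamics on invariant manifolds. In \emph{Handbook of Dynamical Systems}, volume~2. North-Holland, 2002.

\bibitem{SB} P.~So and E.~Barreto. Generating macroscopic chaos in a network of globally coupled phase oscillators. \emph{Chaos}, 21:033127, 2011.

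\bibitem{SG} R.~M. Strain and Y.~Guo. Almost exponential decay near Maxwellian. \emph{Comm. Partial Differential Equations}, 31:417--429, 2006.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\bibitem{Tok} K.~Tokunaga. Low-dimensional reduction theory for populations of globally coupled phase oscillators with multiharmonic coupling: a method based on OPUC theory. arXiv:2604.14611, 2026.

\bibitem{Tuc} W.~Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.}, 2:53--117, 2002.

\bibitem{Vak} S.~A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations}, 5:1139--1178, 2000.

\bibitem{WS} S.~Watanabe and S.~H. Strogatz. Constants of motion for superconducting Josephson arrays. \emph{Physica D}, 74:197--253, 1994.

\bibitem{Wil} F.~W. Wilson. Smoothing derivatives of functions and applications. \emph{Trans. Amer. Math. Soc.}, 139:413--428, 1969.

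\end{thebibliography}
}

\end{document}
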